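\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wb}{\overline{w}}
\newcommand{\xb}{\overline{x}}

\title{Deep neural collapse without unconstrained features:\\
A sharp threshold for binary classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when deep neural collapse is globally optimal for a bias-free
ReLU network that is trained end to end, with every layer penalized, on a
balanced two-class Gaussian mixture in high dimensions. Suppose there are $n$
samples in $\R^d$, with means $\pm\mu$ and identity covariance, and that
$d/n\to\infty$. For any fixed depth, any widths and any signal strength, we
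prove that every global minimizer collapses asymptotically in every hidden
layer. This holds for margin maximization, and for the square and logistic
losses unless the weight decay is too large. For margin maximization with at
least two hidden layers, \emph{exact} collapse of all layers has the sharp
threshold $\min\{r,q\}^2=2(r+q)\log n$, where $r=\|\mu\|^2$ and $q=2d/n$. Thus
exact collapse needs $d\ge(2-o(1))n\log n$, and it fails when the signal is
too weak and also when it is too strong. Above the threshold we identify all
global minimizers by a dual certificate that does not depend on the depth or
the widths.
\end{abstract}

\section{Introduction}

Papyan, Han and Donoho~\cite{PHD} observed that the last hidden layer of a
trained classifier tends to map all training points of a class to one vector,
that these vectors form a symmetric frame, and that the output weights align
with them. This phenomenon is called \emph{neural collapse}. Later experiments
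found the same structure in earlier layers~\cite{HeSu,Rangamani}, where it is
called \emph{deep} neural collapse.

Most explanations use the unconstrained features model~\cite{Mixon,Fang}, in
which the features entering some layer are free variables with a Euclidean
penalty. S\'uken\'ik, Mondelli and Lampert~\cite{SML23} proved that for two
classes, deep neural collapse is globally optimal in this model for any number
of ReLU layers. They later showed that this fails when there are enough classes
and layers~\cite{SML24}. The model contains no input data, however. In an
actual network the cost of a feature is the norm of the weights that compute
it, and the optima of the two problems need not agree~\cite{Jacot,SLM25}.

Several results now take the data into account. Hong and Ling~\cite{HongLing}
and Wu and Mondelli~\cite{WuMondelli} study networks with at most three layers.
Jacot et al.~\cite{Jacot} prove collapse for wide networks that end in at least
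two linear layers. S\'uken\'ik et al.~\cite{SLM25} prove approximate collapse
of the last layer for normalized residual networks and transformers as the
depth grows. Zangrando et al.~\cite{Zangrando} connect collapse in
intermediate layers with the low-rank bias of weight decay, and Ergen and
Pilanci~\cite{Ergen} give closed-form optima for whitened or rank-one data. To
our knowledge, the basic question has stayed open, even for two Gaussian
classes: if a plain ReLU network of fixed depth is penalized in every layer, do
its global minimizers exhibit deep neural collapse?

We answer this question for bias-free networks and balanced two-class Gaussian
mixtures with $d/n\to\infty$. The answer has two parts. First, collapse holds
asymptotically in all hidden layers, at every signal strength. Second, the
exact collapse predicted by the unconstrained features model holds for the
max-margin network only in a window of signal strengths, whose two endpoints we
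find with sharp constants. The positive half of the second statement comes from
a deterministic theorem, which solves the max-margin problem at every depth and
width from two quadratic programs, one for each class.

The closest explicit descriptions of trained networks concern one hidden layer.
Phuong and Lampert~\cite{Phuong} find the limit of gradient flow on
orthogonally separable data, and Min, Zhu and Vidal~\cite{Min} prove a
directional form of collapse in that setting. Frei et al.~\cite{Frei} treat
leaky ReLU networks on nearly orthogonal data. These papers analyze the
dynamics, which we do not. On the other hand, they restrict every pairwise
inner product. For Gaussian data, this requires either
$\|\mu\|^2\gtrsim\sqrt d$ or $d\gtrsim n^2$. Our exact results apply already
when $\|\mu\|^2\asymp\log n$ and $d\asymp n\log n$.

Section~\ref{sec:setup} defines the training problems and describes the
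certificate. Section~\ref{sec:main} states the results, and
Section~\ref{sec:disc} discusses their limits. All proofs are in the
appendices.

\paragraph{Notation:} We write $\sigma(t)=\max\{t,0\}$, applied entrywise to
vectors. Inequalities between vectors or matrices are entrywise. The symbol
$\|\cdot\|$ denotes the Euclidean or spectral norm, and $\|\cdot\|_F$ denotes
the Frobenius norm. An event holds \emph{w.h.p.}\ if its probability tends to
one. The symbols $o_P$ and $O_P$ have their usual meaning.

\section{Problem formulation}\label{sec:setup}

\subsection{Regularized ReLU networks}

The data are $(x_i,y_i)\in\R^d\times\{\pm1\}$ for $1\le i\le n$, with nonempty
classes $I_\pm=\{i:y_i=\pm1\}$. A network of depth $L\ge2$ has weights
$\theta=(W_1,\dots,W_L)$ and computes
\[
h_0(x)=x,\qquad h_l(x)=\sigma(W_lh_{l-1}(x))\quad(1\le l<L),\qquad
f_\theta(x)=W_Lh_{L-1}(x)\in\R .
\]
The hidden widths are arbitrary integers, each at least two. Put
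$\|\theta\|^2=\sum_l\|W_l\|_F^2$. We study the max-margin program
\begin{equation}\label{eq:margin}
\min_\theta\ \|\theta\|^2\quad\text{subject to}\quad
y_if_\theta(x_i)\ge1\ \text{ for all }i,
\end{equation}
and the program with loss $\psi$ and weight decay $\kappa>0$,
\begin{equation}\label{eq:decay}
\min_\theta\ \frac1n\sum_{i=1}^n\psi\big(y_if_\theta(x_i)\big)
+\frac\kappa2\|\theta\|^2 .
\end{equation}
The program~\eqref{eq:margin} is the case $\psi(t)=0$ for $t\ge1$ and
$\psi(t)=\infty$ otherwise. It also describes the normalized minimizers of the
logistic loss as $\kappa\to0$~\cite{Wei}.

\paragraph{Admissible losses:} Let $\psi:\R\to[0,\infty]$ be lower
semicontinuous, and set
\[
g(t)=\psi(t)+\kappa L\,\sigma(t)^{2/L}.
\]
We call $(\psi,\kappa)$ \emph{admissible} if there is $t_*>0$ such that
$\inf_{|t-t_*|>\delta}g(t)>g(t_*)$ for all $\delta>0$. The max-margin loss is
admissible with $t_*=1$. The square loss $(1-t)^2$ and the logistic loss
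$\log(1+e^{-t})$ are admissible whenever $\inf g<\psi(0)$, which holds for all
small $\kappa$. Indeed, for these losses $g$ is continuous and coercive, and
$g\ge\psi(0)$ on $(-\infty,0]$. Also $-\psi'(t)t^{1-2/L}$ is strictly
log-concave where it is positive, so $g$ has at most one local minimum on
$(0,\infty)$.

\subsection{Collapse and two-path networks}

Hidden layer $l$ is \emph{collapsed} if $h_l(x_i)$ depends on $i$ only through
$y_i$. Deep neural collapse~\cite{SML23} also asks that the two class vectors
form an orthogonal frame and that the next weight matrix be aligned with them.

These properties are easy to read off for the following networks. Let
$w,w'\in\R^d$ be nonzero, and put $\alpha=\|w\|^{1/L}$ and
$\beta=\|w'\|^{1/L}$. For $1\le l<L$, let $u_l,v_l$ be orthogonal nonnegative
unit vectors, so that their supports are disjoint. Throughout, $u_L=1$ and
$v_L=-1$. A \emph{two-path network on $(w,w')$} has weights
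\begin{equation}\label{eq:twopath}
W_1=\alpha^{1-L}u_1w^T+\beta^{1-L}v_1w'^T,\qquad
W_l=\alpha u_lu_{l-1}^T+\beta v_lv_{l-1}^T\quad(2\le l\le L).
\end{equation}
It has $\|\theta\|^2=L(\alpha^2+\beta^2)$, and
\begin{equation}\label{eq:features}
h_l(x)=\alpha^{l-L}\sigma(\ip wx)\,u_l+\beta^{l-L}\sigma(\ip{w'}x)\,v_l,\qquad
f_\theta(x)=\sigma(\ip wx)-\sigma(\ip{w'}x).
\end{equation}

\subsection{A primal-dual certificate}\label{sec:witness}

We solve a restricted convex problem and use its multipliers to certify a
solution of the full problem. This is the pattern of the primal-dual witness
method~\cite{Wainwright}, which Loh and Wainwright~\cite{LohWainwright}
extended to nonconvex objectives. Here there are three steps.
\begin{enumerate}
\item[(i)] For each class separately, compute
\begin{equation}\label{eq:svm}
w_\pm=\arg\min\{\|w\|^2:\ \ip w{x_i}\ge1\text{ for all }i\in I_\pm\},
\qquad A_\pm=\|w_\pm\|^2 .
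\end{equation}
If these programs are feasible, there are multipliers $\lambda_i\ge0$ with
$w_\pm=\sum_{i\in I_\pm}\lambda_ix_i$ and $\lambda_i(\ip{w_\pm}{x_i}-1)=0$ for
$i\in I_\pm$. In particular, $\sum_{i\in I_\pm}\lambda_i=A_\pm$.
\item[(ii)] Check \emph{primal feasibility}:
\begin{equation}\label{eq:primal}
\ip{w_\pm}{x_j}\le0\qquad\text{for all }j\in I_\mp .
\end{equation}
\item[(iii)] Check \emph{dual feasibility}:
\begin{equation}\label{eq:dual}
\Big\|\sum_{i=1}^n\lambda_ic_ix_i\Big\|^2\le\sum_{i=1}^n\lambda_ic_i^2
\qquad\text{for all }c\in\R^n\text{ with }c\ge0 .
\end{equation}
\end{enumerate}

\section{Main results and consequences}\label{sec:main}

We state the deterministic theorem first and then turn to two models for the
data.

\subsection{Exact solution at every depth}

\begin{theorem}\label{thm:cert}
Suppose the programs~\eqref{eq:svm} are feasible and
conditions~\eqref{eq:primal} and~\eqref{eq:dual} hold. Then for every $L\ge2$
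and all widths, the program~\eqref{eq:margin} has value
$L(A_+^{1/L}+A_-^{1/L})$. Its global minimizers are exactly the two-path
networks on $(w_+,w_-)$.
\end{theorem}

\noindent The proof is in Appendix~\ref{app:cert}.

\paragraph{Remark:} The classes may have different sizes. By
equation~\eqref{eq:features}, every hidden layer of every minimizer places the
two classes on orthogonal rays, and by equation~\eqref{eq:twopath} the next
weight matrix is aligned with these rays. If all constraints in the
programs~\eqref{eq:svm} are active, then every hidden layer is collapsed.
Otherwise none is.

\subsection{Orthogonally separable data}

\begin{corollary}\label{cor:orth}
If $x_i\ne0$ and $y_iy_j\ip{x_i}{x_j}\ge0$ for all $i,j$, then the conclusion
of Theorem~\ref{thm:cert} holds.
\end{corollary}

For $L=2$, these networks appear as limits of gradient flow
in~\cite{Phuong,Min}. Corollary~\ref{cor:orth} shows that the same structure is
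forced at the global optimum for every depth.

\subsection{Gaussian mixtures: asymptotic collapse}

From now on, each class has $m=n/2$ points, and
\[
x_i=y_i\mu+\xi_i,\qquad \xi_i\sim N(0,I_d)\ \text{ independently}.
\]
Both $d$ and $\mu$ may depend on $m$. We use the abbreviations
\[
r=\|\mu\|^2,\qquad q=d/m,\qquad s=r+q,\qquad T=\sqrt{2s\log m},
\]
and we always assume that $m\to\infty$ and $q\to\infty$. The quantity $s$ is
the mean squared norm of an empirical class mean. In the next theorem we divide
the inputs by $\sqrt s$, which fixes the scale of the weight decay. For the
program~\eqref{eq:margin}, this only rescales the minimizers.

\begin{theorem}\label{thm:approx}
Fix $L\ge2$ and an admissible pair $(\psi,\kappa)$, and put $\alpha=t_*^{1/L}$.
Let $r\ge0$ be arbitrary. There is a sequence $\delta_m\to0$ such that w.h.p.\
the following holds, for all widths and for every global minimizer of the
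program~\eqref{eq:decay} with inputs $x_i/\sqrt s$. Write
$h_l^i=h_l(x_i/\sqrt s)$. There are nonnegative unit vectors $u_l,v_l$ such
that, for all $1\le l<L$,
\begin{gather*}
\frac1m\sum_{i\in I_+}\|h_l^i-\alpha^lu_l\|^2
+\frac1m\sum_{j\in I_-}\|h_l^j-\alpha^lv_l\|^2\le\delta_m,\\
\ip{u_l}{v_l}\le\delta_m,\qquad
\big\|W_{l+1}-\alpha(u_{l+1}u_l^T+v_{l+1}v_l^T)\big\|_F\le\delta_m .
\end{gather*}
\end{theorem}

The three bounds express vanishing within-class variability, orthogonal class
means of equal length, and alignment of the weights. These are the properties
established in~\cite{SML23} for free features and the square loss.
Theorem~\ref{thm:approx} gives them asymptotically for the network itself, even
when $\mu=0$ and the labels carry no information. Its proof is in
Appendix~\ref{app:approx}.

\subsection{Gaussian mixtures: the threshold for exact collapse}

\begin{theorem}\label{thm:sharp}
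Fix $\varepsilon>0$ and $L\ge2$. Each of the following statements about the
program~\eqref{eq:margin} holds w.h.p., simultaneously for all widths.
\begin{enumerate}
\item[(a)] If $\min\{r,q\}\ge(1+\varepsilon)T$, then the global minimizers are
the two-path networks on $(w_+,w_-)$, and all their hidden layers are
collapsed.
\item[(b)] If $\min\{r,q\}\le(1-\varepsilon)T$ and $L\ge3$, then no global
minimizer has a collapsed first hidden layer.
\item[(c)] If $r\ge(1+\varepsilon)T$ and $q\le(1-\varepsilon)T$, then the
global minimizers are the two-path networks on $(w_+,w_-)$, and none of their
hidden layers is collapsed.
\end{enumerate}
\end{theorem}

\noindent We verify the certificate in Appendix~\ref{app:dual} and complete the
proof in Appendix~\ref{app:sharp}.

\paragraph{Remark:} For $L\ge3$, parts (a) and (b) locate the boundary of exact
deep collapse, and it does not depend on the depth. To see its shape, take
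$q=\chi\log m$. If $\chi<4$, no signal strength gives exact collapse of all
layers. If $\chi>4$, the window is
\[
1+\sqrt{1+2\chi}\ <\ \frac{\|\mu\|^2}{\log m}\ <\ \frac{\chi^2}2-\chi .
\]
The critical dimension is therefore $d\sim2n\log n$.

The two ends of the window have different causes. If the signal is strong, some
points are not support vectors, and their features are longer than the others.
This transition is analogous to support vector proliferation for linear
classifiers~\cite{Hsu,Ardeshir}. If the signal is weak, the cheapest neuron
that fits one class also fires on some points of the other. Silencing these
points completely in the first layer is then suboptimal, because the second
layer can remove a small leak at a cost quadratic in its size. The
unconstrained features model cannot see either effect. The boundary $r=T$ has
the same form as the exact recovery threshold for clustering Gaussian
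mixtures~\cite{Ndaoud,ChenYang}.

\section{Discussion}\label{sec:disc}

For two Gaussian classes in high dimensions, the unconstrained features model
correctly predicts the limiting geometry of every hidden layer of an optimal
ReLU network. Its prediction of exact collapse is correct for the max-margin
network only inside the window of Theorem~\ref{thm:sharp}.

Our results concern global minimizers of bias-free networks with two classes.
They do not show that gradient descent finds these minimizers. Below the signal
threshold, Theorem~\ref{thm:sharp}(b) rules out collapse of the first hidden
layer, and we do not know whether later layers collapse exactly. The
proportional regime $d\asymp n$ also remains open.

\appendix

\section{Proof of Theorem~\ref{thm:cert}}\label{app:cert}

Condition~\eqref{eq:dual} reduces the problem to pairs of points with opposite
labels. We state two lemmas about such pairs, deduce the theorem, and then
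prove the lemmas.

\subsection{Main part of proof}

Fix $W_2,\dots,W_L$. For a vector $z=z_1\ge0$ in the first hidden layer, put
$z_l=\sigma(W_lz_{l-1})$ for $2\le l<L$, and $F(z)=W_Lz_{L-1}$. The first lemma
is a weighted margin version of the two-sample analysis in~\cite{SML23}; we
give a direct proof.

\begin{lemma}\label{lem:pair}
Let $z,z'\ge0$ satisfy $F(z)=t>0$ and $F(z')=-t'<0$. Let $p_1\le\|z\|$ be the
distance from $z$ to the line spanned by $z'$. Then for all $A,B>0$,
\[
Ap_1^2+B\|z'\|^2+\sum_{l=2}^L\|W_l\|_F^2\ \ge\ L(At^2)^{1/L}+L(Bt'^2)^{1/L}.
\]
\end{lemma}

\begin{lemma}\label{lem:stable}
Fix $L\ge2$ and $A,B,t_*>0$, and put $\alpha=(At_*^2)^{1/(2L)}$ and
$\beta=(Bt_*^2)^{1/(2L)}$. Consider a sequence of instances of
Lemma~\ref{lem:pair}, with arbitrary widths, such that $t,t'\ge t_*-o(1)$ and
\[
A\|z\|^2+B\|z'\|^2+\sum_{l=2}^L\|W_l\|_F^2\le L(\alpha^2+\beta^2)+o(1).
\]
Put $u_l=z_l/\|z_l\|$ and $v_l=z_l'/\|z_l'\|$ for $l<L$. Then
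$\|z\|\to\alpha/\sqrt A$ and $\|z'\|\to\beta/\sqrt B$. Moreover,
$\ip{u_l}{v_l}\to0$ for $l<L$, and
\[
\|W_l-\alpha u_lu_{l-1}^T-\beta v_lv_{l-1}^T\|_F\to0\qquad(2\le l\le L).
\]
\end{lemma}

\noindent Applied to a constant sequence, Lemma~\ref{lem:stable} describes the
case of equality.

Put $\alpha=A_+^{1/(2L)}$ and $\beta=A_-^{1/(2L)}$. By
condition~\eqref{eq:primal}, every two-path network on $(w_+,w_-)$ is feasible,
and its cost is $L(\alpha^2+\beta^2)$.

For the lower bound, take $w\in\R^d$ and $c_i=\sigma(\ip w{x_i})$. By
condition~\eqref{eq:dual},
\[
\sum_i\lambda_ic_i^2=\Big\langle w,\sum_i\lambda_ic_ix_i\Big\rangle
\le\|w\|\Big(\sum_i\lambda_ic_i^2\Big)^{1/2}.
\]
Hence
\begin{equation}\label{eq:neuron}
\sum_i\lambda_i\,\sigma(\ip w{x_i})^2\le\|w\|^2 .
\end{equation}
Let $\theta$ be feasible. Summing inequality~\eqref{eq:neuron} over the rows of
$W_1$ gives
\begin{equation}\label{eq:average}
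\|\theta\|^2\ge\sum_{i\in I_+,\,j\in I_-}\frac{\lambda_i\lambda_j}{A_+A_-}
\Big(A_+\|h_1(x_i)\|^2+A_-\|h_1(x_j)\|^2+\sum_{l=2}^L\|W_l\|_F^2\Big).
\end{equation}
The weights sum to one, and by Lemma~\ref{lem:pair} each bracket is at least
$L(\alpha^2+\beta^2)$. This proves the formula for the value.

Now let $\theta$ be a minimizer. Equality holds in~\eqref{eq:neuron} for every
row of $W_1$, and every bracket with $\lambda_i\lambda_j>0$ equals
$L(\alpha^2+\beta^2)$. For each such pair, Lemma~\ref{lem:stable} with $t_*=1$
shows that $W_2,\dots,W_L$ have the form~\eqref{eq:twopath}, with
$h_1(x_i)=\alpha^{1-L}u_1$ and $h_1(x_j)=\beta^{1-L}v_1$. The vectors $u_1$ and
$v_1$ do not depend on the pair, because they are determined by the positive
and negative parts of
$W_L\cdots W_2=\alpha^{L-1}u_1^T-\beta^{L-1}v_1^T$.

Let $w$ be the $k$th row of $W_1$, and put $a=\alpha^{1-L}(u_1)_k$ and
$b=\beta^{1-L}(v_1)_k$. Then $ab=0$, and equality in~\eqref{eq:neuron} reads
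$\|w\|^2=a^2A_++b^2A_-$. If $a>0$, then $\ip w{x_i}=a$ for all $i\in I_+$ with
$\lambda_i>0$. Thus $\ip w{w_+}=aA_+$ and $\|w-aw_+\|^2=0$. In the same way
$w=bw_-$ if $b>0$, and $w=0$ if $a=b=0$. So $W_1$ has the
form~\eqref{eq:twopath} as well. \qed

\subsection{Proof of Lemma~\ref{lem:pair}}

For $l<L$, let $p_l$ be the distance from $z_l$ to the span of $z_l'$, and let
$p_l'=\|z_l'\|$. Put $p_L=t$ and $p_L'=t'$. Each $p_l'$ is positive, since
$F(z')\ne0$.

Fix $2\le l\le L$, and write $z_{l-1}=e_{l-1}+cz_{l-1}'$ with
$e_{l-1}\perp z_{l-1}'$. Both features are nonnegative, so $c\ge0$. If $l<L$,
then positive homogeneity and the Lipschitz property of $\sigma$ give
\[
p_l\le\|\sigma(W_lz_{l-1})-\sigma(cW_lz_{l-1}')\|\le\|W_le_{l-1}\|,
\qquad p_l'\le\|W_lz_{l-1}'\| .
\]
Both bounds also hold for $l=L$, because $W_Le_{L-1}=t+ct'\ge t$. Since
$\|e_{l-1}\|=p_{l-1}$, downward induction shows that each $p_l$ is positive.

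Let $\Pi_{l-1}$ be the orthogonal projection onto the span of $z_{l-1}$ and
$z_{l-1}'$. Then
\begin{equation}\label{eq:layer}
\|W_l\|_F^2=\|W_l(I-\Pi_{l-1})\|_F^2+\frac{\|W_le_{l-1}\|^2}{p_{l-1}^2}
+\frac{\|W_lz_{l-1}'\|^2}{p_{l-1}'^2}
\ge\frac{p_l^2}{p_{l-1}^2}+\frac{p_l'^2}{p_{l-1}'^2}.
\end{equation}
The $L$ numbers $Ap_1^2,\ p_2^2/p_1^2,\dots,p_L^2/p_{L-1}^2$ have product
$At^2$. The $L$ numbers $Bp_1'^2,\ p_2'^2/p_1'^2,\dots,p_L'^2/p_{L-1}'^2$ have
product $Bt'^2$. Apply the arithmetic--geometric mean inequality to each list.
\qed

\subsection{Proof of Lemma~\ref{lem:stable}}

The two lists above have products at least $\alpha^{2L}-o(1)$ and
$\beta^{2L}-o(1)$, and their total sum is at most $L(\alpha^2+\beta^2)+o(1)$.
Any limit point attains equality in both mean inequalities. So all entries of
the first list tend to $\alpha^2$, and all entries of the second tend to
$\beta^2$. The slack in inequality~\eqref{eq:layer} also tends to zero.
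Therefore
\[
p_l\to\frac{\alpha^l}{\sqrt A},\qquad p_l'\to\frac{\beta^l}{\sqrt B},\qquad
\|W_l(I-\Pi_{l-1})\|_F\to0,\qquad \|W_lz_{l-1}'\|-p_l'\to0 .
\]
Exchange $(z,A)$ with $(z',B)$ and replace $W_L$ by $-W_L$. This gives
$\|z_l\|\to\alpha^l/\sqrt A$ for $l<L$, and $\|W_lz_{l-1}\|-\|z_l\|\to0$ for
$2\le l<L$. In particular $p_l/\|z_l\|\to1$, which means that
$\ip{u_l}{v_l}\to0$.

Every vector $a$ satisfies $\|a-\sigma(a)\|^2=\|a\|^2-\|\sigma(a)\|^2$. Hence
$W_lu_{l-1}=\alpha u_l+o(1)$ and $W_lv_{l-1}=\beta v_l+o(1)$ for $2\le l<L$.
For $l=L$, the same relations follow from the limits of $p_L$ and $p_L'$.
Finally, $\Pi_{l-1}=u_{l-1}u_{l-1}^T+v_{l-1}v_{l-1}^T+o(1)$ in spectral norm,
and $\|W_l\|_F$ is bounded. The claim about $W_l$ follows. \qed

\subsection{Proof of Corollary~\ref{cor:orth}}

A large multiple of $\sum_{i\in I_\pm}x_i$ is feasible in~\eqref{eq:svm}.
Condition~\eqref{eq:primal} follows from $\lambda\ge0$. For $c\ge0$, discard
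the nonpositive terms between classes, and use $c_ic_k\le(c_i^2+c_k^2)/2$
within classes. This gives
\[
\Big\|\sum_i\lambda_ic_ix_i\Big\|^2
\le\sum_\pm\sum_{i\in I_\pm}\lambda_ic_i^2\ip{x_i}{w_\pm}
=\sum_i\lambda_ic_i^2,
\]
which is condition~\eqref{eq:dual}. \qed

\section{Proof of Theorem~\ref{thm:approx}}\label{app:approx}

By Lemmas~\ref{lem:gram} and~\ref{lem:interp}(i) in Appendix~\ref{app:aux},
there is a deterministic sequence $\eta_m\to0$ such that the following two
properties hold w.h.p.
\begin{enumerate}
\item[(P1)] $\frac1m\sum_{i=1}^n\sigma(\ip w{x_i/\sqrt s})^2\le(1+\eta_m)\|w\|^2$
for all $w$.
\item[(P2)] There are vectors $w_\pm^\circ$ with
$\sigma(\ip{w_\pm^\circ}{x_i})=\mathbf 1\{i\in I_\pm\}$ and
$s\|w_\pm^\circ\|^2\le1+\eta_m$.
\end{enumerate}
Take any sequence of data sets with these properties, any widths, and any
minimizers $\theta$. It suffices to show that the three errors in the theorem
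tend to zero along this sequence.

\paragraph{Margins.} The two-path network on
$(t_*\sqrt s\,w_+^\circ,\ t_*\sqrt s\,w_-^\circ)$ has all margins equal to
$t_*$. So the optimal value is at most $g(t_*)+o(1)$, and $\|\theta\|=O(1)$.
Write $t_i=y_iF(h_1^i)$. For $i\in I_+$ and $j\in I_-$, put
\[
C_{ij}=\|h_1^i\|^2+\|h_1^j\|^2+\sum_{l=2}^L\|W_l\|_F^2,
\]
and let $\overline C$ be the average over all such pairs. By (P1),
$\overline C\le(1+\eta_m)\|\theta\|^2$. Therefore
\begin{equation}\label{eq:budget}
\frac1n\sum_i\psi(t_i)+\frac\kappa2\,\overline C\le g(t_*)+o(1).
\end{equation}

We have $C_{ij}\ge L\sigma(t_i)^{2/L}+L\sigma(t_j)^{2/L}$. If both margins are
positive, this is Lemma~\ref{lem:pair}. Otherwise it follows from
$|F(z)|\le\|z\|\prod_{l\ge2}\|W_l\|_F$ and the arithmetic--geometric mean
inequality. Thus all three terms of
\[
\frac{g(t_i)-g(t_*)}2+\frac{g(t_j)-g(t_*)}2
+\frac\kappa2\Big(C_{ij}-L\sigma(t_i)^{2/L}-L\sigma(t_j)^{2/L}\Big)
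\]
are nonnegative. By inequality~\eqref{eq:budget}, this expression has average
$o(1)$. Admissibility now gives two conclusions:
\begin{itemize}
\item For each $\delta>0$, the fraction of points with $|t_i-t_*|>\delta$ tends
to zero.
\item There is a pair with $t_i,t_j\to t_*$ and $C_{ij}\to2L\alpha^2$.
\end{itemize}

\paragraph{Upper layers.} Apply Lemma~\ref{lem:stable} to this pair with
$A=B=1$. We obtain nonnegative unit vectors $u_l,v_l$ that satisfy the last two
bounds of the theorem. In particular,
$\sum_{l\ge2}\|W_l\|_F^2\to2(L-1)\alpha^2$. The map $\sigma$ is $1$-Lipschitz
and fixes nonnegative vectors. By induction on $l$, uniformly in $z\ge0$,
\begin{equation}\label{eq:propagate}
z_l=\alpha^{l-1}\big(\ip{u_1}z\,u_l+\ip{v_1}z\,v_l\big)+o(1)\|z\|
\qquad(2\le l\le L),
\end{equation}
where $z_L=F(z)$.

\paragraph{First layer.} We have $\psi\ge0$ and
$\psi(t)\ge g(t_*)-\kappa L\sigma(t)^{2/L}$. So the first conclusion above
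gives $\frac1n\sum_i\psi(t_i)\ge\psi(t_*)-o(1)$. Inequality~\eqref{eq:budget}
then yields $\overline C\le2L\alpha^2+o(1)$, and hence
\[
\frac1m\sum_{i=1}^n\|h_1^i\|^2\le2\alpha^2+o(1).
\]
For $i\in I_+$, both $\ip{u_1}{h_1^i}$ and $\ip{v_1}{h_1^i}$ are nonnegative.
Equation~\eqref{eq:propagate} with $l=L$ therefore gives
$\ip{u_1}{h_1^i}\ge\alpha^{1-L}\sigma(t_i)-o(1)\|h_1^i\|$. So the average of
$\ip{u_1}{h_1^i}$ over $I_+$ is at least $\alpha-o(1)$. The same holds for
$\ip{v_1}{h_1^j}$ over $I_-$. Expanding the squares,
\[
\frac1m\sum_{i\in I_+}\|h_1^i-\alpha u_1\|^2
+\frac1m\sum_{j\in I_-}\|h_1^j-\alpha v_1\|^2
\le2\alpha^2-4\alpha^2+2\alpha^2+o(1)=o(1).
\]
Equation~\eqref{eq:propagate} carries this bound to the other hidden layers.
\qed

\section{Establishing primal and dual feasibility}\label{app:dual}

\begin{proposition}\label{prop:dual}
If $r\ge(1+\varepsilon)T$, then w.h.p.\ the programs~\eqref{eq:svm} are
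feasible and conditions~\eqref{eq:primal} and~\eqref{eq:dual} hold.
\end{proposition}

\begin{proof}
We work on the event of Lemma~\ref{lem:gram}. On it, the Gram matrix $K$ of the
data has entries $K_{ik}=y_iy_ka_ia_k+G_{ik}$, where $a_i=\sqrt r+\gamma_i$,
and the bounds~\eqref{eq:event} hold with $\eta=C_0/\sqrt q$. The data are
linearly independent, so all programs below are feasible.

Put $\omega=r/s$. The hypothesis implies $r\ge2\log m$ and $r^2\ge2q\log m$.
Consequently,
\begin{equation}\label{eq:scales}
\max_i|a_i|\le2\sqrt r,\qquad
\frac\eta\omega=C_0\Big(\frac1{\sqrt q}+\frac{\sqrt q}r\Big)\to0 .
\end{equation}

\emph{Step 1: one-class solutions.} Let $J$ be a class, or a class with one
point removed. Let $w_J$ solve the program~\eqref{eq:svm} on $J$, with
multipliers $\lambda^J$ and value $A_J=\sum_{k\in J}\lambda_k^J$. The mean
$\xb_J$ of the points in $J$ satisfies $\ip{w_J}{\xb_J}\ge1$ and
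$\|\xb_J\|^2\le(\sqrt r+3)^2+(1+\eta)d/(m-1)=(1+o(1))s$. So
$A_J\ge(1-o(1))/s$.

Also $A_J\ge(1-\eta)d\|\lambda^J\|^2$, which gives
$|\sum_k\lambda_k^J\gamma_k|\le3\sqrt{A_J/q}$. The ratio of this bound to
$A_J\sqrt r$ is at most $4\sqrt{1/r+1/q}$, which tends to zero. Thus, uniformly
in $J$,
\begin{equation}\label{eq:oneclass}
A_J\ge\frac{1-o(1)}s,\qquad
\sum_{k\in J}\lambda_k^Ja_k\ge(1-o(1))A_J\sqrt r .
\end{equation}

\emph{Step 2: predictions on unused points.} Let $y_J$ be the label of $J$, and
let $i\notin J$. Then
\[
y_Jy_i\ip{w_J}{x_i}=\sqrt r\sum_{k\in J}\lambda_k^Ja_k+\sqrt{A_J}\,N_{J,i},
\qquad N_{J,i}=y_Jy_i\frac{\ip{w_J}{\xi_i}}{\|w_J\|}.
\]
Since $w_J$ is independent of $\xi_i$, the unconditional law of $N_{J,i}$ is
standard normal. We need $4m$ pairs: for each $i$, the set $J$ is either the
opposite class or the class of $i$ with $i$ removed. By a union bound, w.h.p.\
all these variables are at least $-\sqrt{2\log m}$. With the
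bounds~\eqref{eq:oneclass}, this gives
\begin{equation}\label{eq:predict}
y_Jy_i\ip{w_J}{x_i}\ge A_Jr\Big(1-\frac Tr-o(1)\Big)\ge c_\varepsilon\omega,
\qquad c_\varepsilon=\frac\varepsilon{2(1+\varepsilon)} .
\end{equation}
Taking $J$ to be the opposite class proves condition~\eqref{eq:primal}.

\emph{Step 3: an entrywise bound on the multipliers.} We use a leave-one-out
comparison, as in the study of support vectors in~\cite{Hsu}. Fix $i$. Let
$(w,\lambda)$ be the solution for its class, and let $(w',\lambda')$ be the
solution with $i$ removed, with $\lambda_i'=0$. For $k\ne i$ in this class,
complementary slackness gives $(\lambda_k-\lambda_k')\ip{w-w'}{x_k}\le0$.
Therefore
\[
(1-\eta)d\,\lambda_i^2\le\|w-w'\|^2
=\sum_k(\lambda_k-\lambda_k')\ip{w-w'}{x_k}
\le\lambda_i\big(1-\ip{w'}{x_i}\big).
\]
By inequality~\eqref{eq:predict},
\begin{equation}\label{eq:lambda}
\max_i\lambda_i\le\frac{1-c_\varepsilon\omega}{(1-\eta)d}.
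\end{equation}

\emph{Step 4: the diagonal blocks.} Let $\Lambda$ be the diagonal matrix of all
$n$ multipliers. Put $M=\Lambda^{1/2}K\Lambda^{1/2}$,
$H=\Lambda^{1/2}G\Lambda^{1/2}$ and $b=\Lambda^{1/2}a$. To prove
condition~\eqref{eq:dual}, it suffices to show that $z^TMz\le\|z\|^2$ for all
$z\ge0$. Partitioned by class,
\[
M_{++}=b_+b_+^T+H_{++},\qquad M_{--}=b_-b_-^T+H_{--},\qquad
M_{+-}=-b_+b_-^T+H_{+-}.
\]
By~\eqref{eq:scales} and~\eqref{eq:lambda}, for large $m$ we have
$\|H\|\le1-c_\varepsilon\omega/2$ and $\|H_{+-}\|\le2\eta$.

Let $\phi_\pm$ be the unit vector $(\sqrt{\lambda_i/A_\pm})_{i\in I_\pm}$.
Complementary slackness gives $M_{++}\phi_+=\phi_+$. Since $M_{++}-H_{++}$ has
rank at most one, the second largest eigenvalue of $M_{++}$ is at most
$\|H\|<1$. The same holds for $M_{--}$. Writing $z_\pm^\perp$ for the component
of $z_\pm$ orthogonal to $\phi_\pm$, we get
\begin{equation}\label{eq:diag}
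z_+^TM_{++}z_++z_-^TM_{--}z_-\le\|z\|^2
-\frac{c_\varepsilon\omega}2\big(\|z_+^\perp\|^2+\|z_-^\perp\|^2\big).
\end{equation}

\emph{Step 5: the off-diagonal block.} Write $C=M_{+-}$.
By~\eqref{eq:scales} and~\eqref{eq:oneclass},
\[
\ip{b_\pm}{\phi_\pm}\ge(1-o(1))\sqrt{A_\pm r}\ge(1-o(1))\sqrt\omega,\qquad
\|b_\pm\|\le2\sqrt{A_\pm r}\le3\ip{b_\pm}{\phi_\pm}.
\]
Hence $\tau:=-\phi_+^TC\phi_-\ge(1-o(1))\omega-2\eta\ge2\eta$. Define
\[
R=C+\tau^{-1}(C\phi_-)(\phi_+^TC).
\]
Then $R\phi_-=0$ and $\phi_+^TR=0$. Condition~\eqref{eq:primal} implies that
$C\phi_-$ and $\phi_+^TC$ are nonpositive, so $R\ge C$ entrywise.

Put $\widetilde z_\pm=z_\pm^\perp-\phi_\pm\ip{b_\pm}{z_\pm^\perp}/\ip{b_\pm}{\phi_\pm}$.
This vector differs from $z_\pm$ by a multiple of $\phi_\pm$, is orthogonal to
$b_\pm$, and has norm at most $4\|z_\pm^\perp\|$. In particular,
$\widetilde z_+^TC=\widetilde z_+^TH_{+-}$ and
$C\widetilde z_-=H_{+-}\widetilde z_-$. For $z\ge0$, it follows that
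\[
z_+^TCz_-\le z_+^TRz_-=\widetilde z_+^TR\,\widetilde z_-
\le\Big(2\eta+\frac{4\eta^2}\tau\Big)\|\widetilde z_+\|\,\|\widetilde z_-\|
\le64\eta\,\|z_+^\perp\|\,\|z_-^\perp\| .
\]
Together with inequality~\eqref{eq:diag}, this yields
\[
z^TMz\le\|z\|^2-\Big(\frac{c_\varepsilon\omega}2-64\eta\Big)
\big(\|z_+^\perp\|^2+\|z_-^\perp\|^2\big)\le\|z\|^2
\]
for large $m$, because $\eta=o(\omega)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

For large $m$ the data are linearly independent almost surely. We use three
pairs of minimum-norm vectors, defined by constraints on their inner products
with the data:
\begin{itemize}
\item $\wb_\pm$ takes the value $1$ on $I_\pm$;
\item $w_\pm^\circ$ takes the value $1$ on $I_\pm$ and is at most $0$ on
$I_\mp$;
\item $e_\pm$ takes the value $1$ on $I_\pm$ and the value $0$ on $I_\mp$.
\end{itemize}
Clearly $\|\wb_\pm\|\le\|w_\pm^\circ\|\le\|e_\pm\|$. Write
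$\wb_\pm=\sum_{i\in I_\pm}\nu_ix_i$ and $Q=\sigma(-\ip{e_+}{e_-})$.
Lemma~\ref{lem:interp} gives the asymptotics of these quantities.

\subsection{Proof of parts (a) and (c)}

By Proposition~\ref{prop:dual} and Theorem~\ref{thm:cert}, w.h.p.\ the
minimizers are the two-path networks on $(w_+,w_-)$.

If $q\ge(1+\varepsilon)T$, then $\nu\ge0$ w.h.p.\ by
Lemma~\ref{lem:interp}(iii). So $\wb_\pm$ satisfies the optimality conditions
of~\eqref{eq:svm}, and $w_\pm=\wb_\pm$. By~\eqref{eq:features}
and~\eqref{eq:primal}, every hidden layer is collapsed.

If $q\le(1-\varepsilon)T$, then w.h.p.\ $\nu_i<0$ for some $i\in I_+$. By
linear independence, $w_+\ne\wb_+$. Both vectors lie in the span of the
positive class, so the numbers $\ip{w_+}{x_i}$ for $i\in I_+$ are not all equal
to one. Their minimum is one. By equation~\eqref{eq:features}, no hidden layer
is collapsed. \qed

\subsection{Proof of part (b)}

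We compare all networks whose first layer is collapsed with two explicit
competitors. Put
\[
A=\|w_+^\circ\|^2,\quad B=\|w_-^\circ\|^2,\quad V=L(A^{1/L}+B^{1/L}),\quad
D=1-\frac{\|\wb_+\|^2}A,\quad t=\max_{j\in I_-}\ip{\wb_+}{x_j},
\]
and let $\mathrm{OPT}$ be the value of the program~\eqref{eq:margin}.

\begin{lemma}\label{lem:converse}
Suppose the data are linearly independent and $L\ge3$.
\begin{enumerate}
\item[(i)] If $Q^2<AB$, then every feasible network with a collapsed first
layer has $\|\theta\|^2\ge V-LB^{1/L}Q^2/(AB)$.
\item[(ii)] If $t>0$, then $D>0$, and for all $\tau\in[0,1]$,
\[
\mathrm{OPT}\le V-A^{1/L}\big(\tau D-\tau^2t^2(B/A)^{1-1/L}\big).
\]
In particular, $\mathrm{OPT}<V$.
\item[(iii)] If $t\le0$ and $\nu_i<0$ for some $i\in I_+$, then
$\mathrm{OPT}<V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z$ and $z'$ be the first-layer features of the two classes. Consider a
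row $w$ of $W_1$, with activation $a$ on $I_+$ and $b$ on $I_-$. We claim that
$\|w\|^2\ge Aa^2+Bb^2-2Qab$. If $ab=0$, this follows from the definition of
$w_\pm^\circ$. If $a,b>0$, it follows from $\|w\|\ge\|ae_++be_-\|$.

Write $z=e+cz'$ with $e\perp z'$ and $\|e\|=p_1$. Summing over the rows,
\[
\|W_1\|_F^2\ge Ap_1^2+(B+Ac^2-2Qc)\|z'\|^2\ge Ap_1^2+(B-Q^2/A)\|z'\|^2 .
\]
Lemma~\ref{lem:pair} gives $\|\theta\|^2\ge LA^{1/L}+L(B-Q^2/A)^{1/L}$. It
remains to use $(1-x)^{1/L}\ge1-x$ for $x\in[0,1]$.

(ii) Since $t>0$, we have $\wb_+\ne w_+^\circ$. Uniqueness of the minimum-norm
vector $\wb_+$ gives $D>0$. The vector $w_\tau=(1-\tau)w_+^\circ+\tau\wb_+$
takes the value $1$ on $I_+$ and is at most $\tau t$ on $I_-$. By convexity,
$\|w_\tau\|^2\le A(1-\tau D)$.

Put $\alpha=A^{1/(2L)}$ and $\beta=B^{1/(2L)}$. Use two neurons in each layer,
with
\[
W_1=\begin{pmatrix}\alpha^{1-L}w_\tau^T\\ \beta^{1-L}(w_-^\circ)^T\end{pmatrix},
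\qquad
W_2=\begin{pmatrix}\alpha&-\tau t\,\alpha^{2-L}\beta^{L-1}\\0&\beta\end{pmatrix},
\qquad W_L=(\alpha,\,-\beta),
\]
and $W_l=\operatorname{diag}(\alpha,\beta)$ for $2<l<L$. The second hidden
layer equals $(\alpha^{2-L},0)$ on $I_+$ and $(0,\beta^{2-L})$ on $I_-$, so all
margins equal one. The cost is at most
$V-\alpha^2\tau D+\alpha^2\tau^2t^2(\beta/\alpha)^{2L-2}$, as claimed.

(iii) Here $w_+^\circ=\wb_+$. Choose $\Delta$ with
$\ip\Delta{x_k}=\mathbf 1\{k=i\}$ for all $k\le n$. For small $\tau>0$,
$\|\wb_++\tau\Delta\|^2=A+2\tau\nu_i+\tau^2\|\Delta\|^2<A$. The two-path
network on $(\wb_++\tau\Delta,\,w_-^\circ)$ is feasible and costs less than
$V$.
\end{proof}

By passing to subsequences, we may assume that one of the following two cases
holds for all $m$, and that the same term always attains $\min\{r,q\}$.

\paragraph{Case 1: $r^2\ge s$.} By Lemma~\ref{lem:interp}(iv), $Q=0$ w.h.p. So
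a collapsed first layer forces $\|\theta\|^2\ge V$. If
$r\le(1-\varepsilon)T$, then $t>0$ w.h.p.\ by Lemma~\ref{lem:interp}(ii), since
the maximum of $m$ independent standard normals is
$(1+o_P(1))\sqrt{2\log m}$. If $q\le(1-\varepsilon)T$, then w.h.p.\ $\nu_i<0$
for some $i\in I_+$, by Lemma~\ref{lem:interp}(iii). In either event,
Lemma~\ref{lem:converse}(ii) or (iii) gives $\mathrm{OPT}<V$.

\paragraph{Case 2: $r^2<s$.} By Lemma~\ref{lem:interp}(i) and (iv), both $A$
and $B$ equal $(1+o_P(1))/s$, and $Q^2/(AB)=O_P(1/(ms))$. So a collapsed first
layer forces
\begin{equation}\label{eq:collapsedcost}
\|\theta\|^2\ge V-s^{-1/L}\,O_P\big(1/(ms)\big).
\end{equation}
In Lemma~\ref{lem:interp}(ii) we now have $|\rho|\le2$ w.h.p. Hence, w.h.p.,
\[
0<t\le\sqrt{3\log m/s},\qquad
\sum_{j\in I_-}\sigma(\ip{\wb_+}{x_j})^2\ge c_0m/s,
\]
for an absolute constant $c_0\in(0,1)$.

The vector $\Delta=\wb_+-w_+^\circ$ is orthogonal to the positive class, and
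hence to $\wb_+$. Thus $AD=\|\Delta\|^2$. Also
$\ip\Delta{x_j}\ge\ip{\wb_+}{x_j}$ for $j\in I_-$.
Inequality~\eqref{eq:frame} therefore gives $2ms\|\Delta\|^2\ge c_0m/s$, so
that $D\ge c_1/s$ with $c_1=c_0/3$. Take $\tau=c_1/(12\log m)$ in
Lemma~\ref{lem:converse}(ii). Since $B/A\le2$ w.h.p., we obtain
\[
\mathrm{OPT}\le V-A^{1/L}\frac{c_1^2}{24\,s\log m}.
\]
This is w.h.p.\ smaller than the bound~\eqref{eq:collapsedcost}, because
$\log m=o(m)$. \qed

\section{Auxiliary results on Gaussian data}\label{app:aux}

We use one standard result~\cite[Theorem II.13]{DavidsonSzarek}. If $Z$ is a
$k\times N$ matrix of independent standard normals with $k\le N$, then with
probability at least $1-2e^{-u^2/2}$ all its singular values lie within
$\sqrt k+u$ of $\sqrt N$. Take $u=\sqrt m$, $k\le2m$ and $N\in\{d-1,d\}$. Then
w.h.p., for an absolute constant $C_0$,
\begin{equation}\label{eq:wishart}
\|ZZ^T/d-I\|\le\eta:=C_0/\sqrt q .
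\end{equation}

\subsection{The Gram matrix}

Write $\mu=\sqrt r\,\widehat\mu$ with $\|\widehat\mu\|=1$. Put
$\gamma_i=y_i\ip{\xi_i}{\widehat\mu}$ and $a_i=\sqrt r+\gamma_i$, so that
$x_i=y_ia_i\widehat\mu+\xi_i^\perp$ with $\xi_i^\perp\perp\widehat\mu$. Let $G$
be the Gram matrix of the vectors $\xi_i^\perp$.

\begin{lemma}\label{lem:gram}
W.h.p.,
\begin{equation}\label{eq:event}
\|G/d-I\|\le\eta,\qquad\|\gamma\|\le2\sqrt m,\qquad
\max_i|\gamma_i|\le\sqrt{2\log m}.
\end{equation}
On this event, the Gram matrix of the data has smallest eigenvalue at least
$(1-\eta)d$, and
\begin{equation}\label{eq:frame}
\sum_{i=1}^n\sigma(\ip w{x_i})^2\le(1+o(1))\,ms\,\|w\|^2
\qquad\text{for all }w\in\R^d .
\end{equation}
\end{lemma}

\begin{proof}
The bounds~\eqref{eq:event} follow from~\eqref{eq:wishart}, the law of large
numbers, and the tail estimate $\mathbb P(N(0,1)>\sqrt{2\log m})=o(1/m)$. The
Gram matrix of the data is $G$ plus a positive semidefinite matrix, which gives
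the eigenvalue bound.

Write $w=c\widehat\mu+w^\perp$. The term $y_ic\sqrt r$ in $\ip w{x_i}$ is
positive on at most one class. So the square root of the left side
of~\eqref{eq:frame} is at most
\[
\sqrt m(\sqrt r+2)|c|+\sqrt{(1+\eta)d}\,\|w^\perp\| .
\]
Apply the Cauchy--Schwarz inequality, and note that
$(\sqrt r+2)^2+(1+\eta)q=(1+o(1))s$.
\end{proof}

\subsection{Minimum-norm interpolants}

\begin{lemma}\label{lem:interp}
The quantities defined at the start of Appendix~\ref{app:sharp} satisfy the
following.
\begin{enumerate}
\item[(i)] $\|\wb_\pm\|^2=(1+o_P(1))/s$ and $\|w_\pm^\circ\|^2=(1+o_P(1))/s$.
\item[(ii)] Given the positive class, the variables $\ip{\wb_+}{x_j}/\|\wb_+\|$
for $j\in I_-$ are independent $N(-\rho,1)$, where
$\rho=(1+o_P(1))r/\sqrt s+o_P(1)$.
\item[(iii)] $\min_{i\in I_\pm}\nu_i=m^{-1}\|\wb_\pm\|^2\big(1-(1+o_P(1))T/q\big)$.
\item[(iv)] If $r^2\ge s$, then $Q=0$ w.h.p. If $r^2<s$, then
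$Q=O_P(m^{-1/2}s^{-3/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_\pm\in\R^{m\times d}$ be the data matrix of a class, and let
$\xb_\pm=\pm\mu+\overline\xi_\pm$ be its mean. Let $U\in\R^{(m-1)\times m}$
have orthonormal rows orthogonal to the all-ones vector $\mathbf 1$, and put
$Z_\pm=UX_\pm$. The matrices $Z_\pm$ are standard Gaussian, we have
$\overline\xi_\pm\sim N(0,I_d/m)$, and these four objects are independent. Also
$\|\xb_\pm\|^2=(1+o_P(1))s$.

A vector $w$ takes the constant value $c$ on $I_\pm$ if and only if $Z_\pm w=0$
and $\ip w{\xb_\pm}=c$. Let $P_+$ be the orthogonal projection onto $\ker Z_+$,
and let $P$ be the one onto $\ker Z_+\cap\ker Z_-$. By rotational invariance, a
fixed vector $x$ satisfies
$\mathbb E\|(I-P_+)x\|^2\le\mathbb E\|(I-P)x\|^2\le2\|x\|^2/q$. So both
projections preserve the norms of $\mu$ and $\xb_\pm$ up to a factor
$1+o_P(1)$. By symmetry we treat only the positive class.

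\emph{Parts (i) and (ii).} We have $\wb_+=P_+\xb_+/\|P_+\xb_+\|^2$, which gives
the first claim of (i). The conditional law in (ii) is immediate, with
\[
\rho=\frac{\ip{\wb_+}\mu}{\|\wb_+\|}
=\frac{\|P_+\mu\|^2+\ip{P_+\mu}{\overline\xi_+}}{\|P_+\xb_+\|},\qquad
\ip{P_+\mu}{\overline\xi_+}=O_P\big(\sqrt{r/m}\big).
\]
This proves (ii). In particular $\rho\ge-1$ w.h.p., so
$\sum_{j\in I_-}\sigma(\ip{\wb_+}{x_j})^2=O_P(m/s)$.

Let $\Delta$ be the minimum-norm vector that takes the value $0$ on $I_+$ and
the value $\sigma(\ip{\wb_+}{x_j})$ at each $j\in I_-$. The eigenvalue bound of
Lemma~\ref{lem:gram} gives $\|\Delta\|^2=O_P(1/(qs))$. Since
$\|\wb_+\|\le\|w_+^\circ\|\le\|\wb_+-\Delta\|$, the second claim of (i)
follows.

\emph{Part (iii).} Put $\zeta=(Z_+Z_+^T)^{-1}Z_+\xb_+$. Then
$P_+\xb_+=X_+^T(\mathbf 1/m-U^T\zeta)$, so
\[
(\nu_i)_{i\in I_+}=\|\wb_+\|^2(\mathbf 1/m-U^T\zeta).
\]
Given $\xb_+$, the vector $Z_+\xb_+$ has law $N(0,\|\xb_+\|^2I_{m-1})$.
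With~\eqref{eq:wishart}, this gives $\|\zeta\|=(1+o_P(1))\sqrt{ms}/d$.

Replacing $Z_+$ by $OZ_+$ for an orthogonal matrix $O$ replaces $\zeta$ by
$O\zeta$. So $U^T\zeta/\|\zeta\|$ is uniform on the unit sphere of
$\mathbf 1^\perp$. It has the law of a standard Gaussian vector in $\R^m$ after
centering and normalizing, and its largest coordinate is
$(1+o_P(1))\sqrt{2\log m/m}$. Thus $m\max_i(U^T\zeta)_i=(1+o_P(1))T/q$.

\emph{Part (iv).} The pair $(e_+,e_-)$ is the dual basis of $(P\xb_+,P\xb_-)$
in their span. If $\Gamma$ is the Gram matrix of the latter pair, then
$\ip{e_+}{e_-}=-\Gamma_{12}/\det\Gamma$. The diagonal entries of $\Gamma$ are
$(1+o_P(1))s$, and
\[
\Gamma_{12}=-\|P\mu\|^2+\ip{P\mu}{\overline\xi_--\overline\xi_+}
+\ip{P\overline\xi_+}{\overline\xi_-}=-(1+o_P(1))r+O_P\big(\sqrt{s/m}\big).
\]
If $r^2\ge s$, then $\Gamma_{12}<0$ w.h.p., so $Q=0$. If $r^2<s$, then $r=o(s)$
and $\det\Gamma=(1+o_P(1))s^2$. In that case
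$Q=\sigma(\Gamma_{12})/\det\Gamma=O_P(m^{-1/2}s^{-3/2})$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ardeshir} N.~Ardeshir, C.~Sanford and D.~Hsu. Support vector machines
and linear regression coincide with very high-dimensional features.
\emph{NeurIPS}, 2021.

\bibitem{ChenYang} X.~Chen and Y.~Yang. Cutoff for exact recovery of Gaussian
mixture models. \emph{IEEE Trans. Inform. Theory}, 2021.

\bibitem{DavidsonSzarek} K.~R. Davidson and S.~J. Szarek. Local operator
theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of
Banach Spaces}, vol.~I, 2001.

\bibitem{Ergen} T.~Ergen and M.~Pilanci. Revealing the structure of deep neural
networks via convex duality. arXiv:2002.09773.

\bibitem{Fang} C.~Fang, H.~He, Q.~Long and W.~J. Su. Exploring deep neural
networks via layer-peeled model: Minority collapse in imbalanced training.
\emph{PNAS}, 2021.

\bibitem{Frei} S.~Frei, G.~Vardi, P.~L. Bartlett, N.~Srebro and W.~Hu. Implicit
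bias in leaky ReLU networks trained on high-dimensional data. \emph{ICLR},
2023.

\bibitem{HeSu} H.~He and W.~J. Su. A law of data separation in deep learning.
\emph{PNAS}, 2023.

\bibitem{HongLing} W.~Hong and S.~Ling. Beyond unconstrained features: Neural
collapse for shallow neural networks with general data. Preprint, 2024.

\bibitem{Hsu} D.~Hsu, V.~Muthukumar and J.~Xu. On the proliferation of support
vectors in high dimensions. \emph{AISTATS}, 2021.

\bibitem{Jacot} A.~Jacot, P.~S\'uken\'ik, Z.~Wang and M.~Mondelli. Wide neural
networks trained with weight decay provably exhibit neural collapse.
arXiv:2410.04887.

\bibitem{LohWainwright} P.-L. Loh and M.~J. Wainwright. Support recovery
without incoherence: A case for nonconvex regularization. arXiv:1412.5632.

\bibitem{Min} H.~Min, Z.~Zhu and R.~Vidal. Neural collapse under gradient flow
on shallow ReLU networks for orthogonally separable data. arXiv:2510.21078.

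\bibitem{Mixon} D.~G. Mixon, H.~Parshall and J.~Pi. Neural collapse with
unconstrained features. \emph{Sampling Theory, Signal Processing, and Data
Analysis}, 2022.

\bibitem{Ndaoud} M.~Ndaoud. Sharp optimal recovery in the two component
Gaussian mixture model. \emph{Ann. Statist.}, 2022.

\bibitem{PHD} V.~Papyan, X.~Y. Han and D.~L. Donoho. Prevalence of neural
collapse during the terminal phase of deep learning training. \emph{PNAS},
2020.

\bibitem{Phuong} M.~Phuong and C.~H. Lampert. The inductive bias of ReLU
networks on orthogonally separable data. \emph{ICLR}, 2021.

\bibitem{Rangamani} A.~Rangamani, M.~Lindegaard, T.~Galanti and T.~Poggio.
Feature learning in deep classifiers through intermediate neural collapse.
\emph{ICML}, 2023.

\bibitem{SML23} P.~S\'uken\'ik, M.~Mondelli and C.~H. Lampert. Deep neural
collapse is provably optimal for the deep unconstrained features model.
arXiv:2305.13165.

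\bibitem{SML24} P.~S\'uken\'ik, M.~Mondelli and C.~H. Lampert. Neural collapse
versus low-rank bias: Is deep neural collapse really optimal?
arXiv:2405.14468.

\bibitem{SLM25} P.~S\'uken\'ik, C.~H. Lampert and M.~Mondelli. Neural collapse
is globally optimal in deep regularized ResNets and transformers.
arXiv:2505.15239.

\bibitem{Wainwright} M.~J. Wainwright. Sharp thresholds for high-dimensional
and noisy sparsity recovery using $\ell_1$-constrained quadratic programming
(Lasso). \emph{IEEE Trans. Inform. Theory}, 2009.

\bibitem{Wei} C.~Wei, J.~D. Lee, Q.~Liu and T.~Ma. Regularization matters:
Generalization and optimization of neural nets v.s.\ their induced kernel.
\emph{NeurIPS}, 2019.

\bibitem{WuMondelli} D.~Wu and M.~Mondelli. Neural collapse beyond the
unconstrained features model: Landscape, dynamics, and generalization in the
mean-field regime. \emph{ICML}, 2025.

\bibitem{Zangrando} E.~Zangrando, P.~Deidda, S.~Brugiapaglia, N.~Guglielmi and
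F.~Tudisco. Provable emergence of deep neural collapse and low-rank bias in
$L^2$-regularized nonlinear networks. arXiv:2402.03991.

\end{thebibliography}
\end{document}
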